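# A short proof that the log-concave graphical MLE exists and is unique, for every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubjas, Kuznetsova, Robeva, Semnani and Sodomaco studied densities that factor into log-concave potentials on the cliques of a graph. For chordal graphs, they proved that the maximum likelihood estimator almost surely exists and is unique once the sample size exceeds the clique number. They conjectured the same for all graphs. We give a short, elementary proof that does not use chordality, and so also proves the conjecture. The idea is to subtract from each log-potential a supporting affine function at the sample mean. One integration over a fixed ball then bounds all the parameters at once.

## 1. Introduction

Let $G$ be an undirected graph on $\{1,\dots,d\}$. Let $\mathcal C$ be its set of maximal cliques and $\omega(G)$ the size of a largest clique. For $x\in\mathbb R^d$ write $x_C=(x_j)_{j\in C}$. Following [6], let $\mathcal F_G$ be the set of upper semicontinuous probability densities $f$ on $\mathbb R^d$ that have a representation

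$$
\log f(x)=\sum_{C\in\mathcal C}\varphi_C(x_C),\qquad \varphi_C:\mathbb R^C\to[-\infty,\infty)\ \text{ concave}. \tag{1}
$$

Fix points $X^1,\dots,X^n\in\mathbb R^d$ and positive weights $w_1,\dots,w_n$ with sum $1$. A *maximum likelihood estimator* (MLE) is a maximizer over $\mathcal F_G$ of

$$
\ell(f)=\sum_{i=1}^n w_i\log f(X^i).
$$

**Theorem 1.** *Let $G$ be any graph. There is exactly one MLE, provided that*

$$
X^1_C,\dots,X^n_C\ \text{ affinely span }\ \mathbb R^C\quad\text{for every } C\in\mathcal C. \tag{$*$}
$$

*Condition $(*)$ holds with probability one if the points are an i.i.d. sample from any density on $\mathbb R^d$ and $n\ge\omega(G)+1$.*

### Previous results

For the complete graph, $\mathcal F_G$ consists of all upper semicontinuous log-concave densities. Existence and uniqueness in that case are due to Walther [8] for $d=1$ and to Cule, Samworth and Stewart [2] for general $d$. Dümbgen, Samworth and Schuhmacher [4, Theorem 2.2] extended this from samples to all distributions that have a finite mean and are not concentrated on a hyperplane.

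The main theorem of Kubjas, Kuznetsova, Robeva, Semnani and Sodomaco [6, Theorem 4.1] is almost sure existence and uniqueness when $G$ is **chordal** and $n\ge\omega(G)+1$. Their introduction conjectures the extension to all graphs. I know of no other proof of their theorem and no earlier proof of the conjecture.

The difficulty is compactness. The representation (1) is not unique, and $n$ may be much smaller than $d$, so the convex hull of the data may have volume zero. The proof in [6] has three stages.

1. It repeatedly enlarges the convex hull using conditional independence statements. A double induction on a junction tree shows that this process reaches the whole support (Proposition 2.7).
2. It propagates estimates through these enlargements to bound $\log f$ above and below (Lemmas 4.3 and 4.4).
3. It converts bounds on $\log f$ into bounds on the individual $\varphi_C$, by an argument in six claims that is iterated over the cliques (Lemma 4.5).

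### What is new

We replace all three stages by the single inequality (3) below, which bounds the individual log-potentials directly. The proof uses no induction, conditional independence or graph theory, and it does not assume the complete-graph case. The only theorem it needs from convex analysis is the supporting hyperplane theorem.

Theorem 1 contains [6, Theorem 4.1], with arbitrary weights and pointwise uniqueness, and proves the conjectured extension. Section 3 reads off from the same proof the description of the MLE in [6, Proposition 2.1 and Theorem 3.2]. It also shows that $(*)$ is necessary.

Several ingredients are borrowed. Tent functions, integration over a shrunken copy of the support, and the geometric-mean argument for uniqueness come from [2] and are also used in [6]. The polytope $S$ below is from [6]. Normalizing a convex function by subtracting a supporting affine function is a familiar device in other variational problems; see [3] and [1]. The new step is to do this in each clique separately, at the weighted sample mean.

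## 2. Proof of Theorem 1

We first settle the probabilistic statement. If $n\ge|C|+1$, the determinant with rows $(1,X^i_C)$, $1\le i\le |C|+1$, is a nonzero polynomial in the sample. Its zero set is Lebesgue null and the sample has a joint density, so $(*)$ holds almost surely.

From now on the data are fixed and satisfy $(*)$. The class $\mathcal F_G$ is invariant under translations, so we may assume

$$
\sum_i w_iX^i=0 .
$$

Put

$$
P_C=\operatorname{conv}\{X^1_C,\dots,X^n_C\},\qquad S=\{x\in\mathbb R^d: x_C\in P_C\text{ for all }C\in\mathcal C\}.
$$

The origin is an interior point of each $P_C$. Otherwise some $u\ne0$ would satisfy $u\cdot X^i_C\ge0$ for all $i$. These numbers have weighted mean zero, so they would all vanish, contradicting $(*)$. Hence $S$ is a neighbourhood of $0$ in $\mathbb R^d$. It is compact because every vertex lies in a maximal clique.

If $f\in\mathcal F_G$ and $\ell(f)>-\infty$, then all the values $\varphi_C(X^i_C)$ are finite, and concavity gives

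$$
\varphi_C\ \ge\ \min_i\varphi_C(X^i_C)\ >\ -\infty\qquad\text{on }P_C. \tag{2}
$$

### The estimate

**Lemma 2.** *For every $c\in\mathbb R$ there is $K<\infty$ such that every $f\in\mathcal F_G$ with $\ell(f)\ge c$ has a representation (1) with $|\varphi_C(X^i_C)|\le K$ for all $C$ and $i$.*

*Proof.* Let $\varepsilon=\frac12\min_i w_i$. Fix $r>0$ such that the closed ball $B(0,3r)$ lies in $\varepsilon S$, and let $v$ be the volume of a ball of radius $r$. These constants do not depend on $f$.

Take any representation (1) of $f$. By (2), $\varphi_C$ is finite near $0$. So it has a supporting affine function there, that is, an affine $A_C\ge\varphi_C$ with $A_C(0)=\varphi_C(0)$ [7, Theorem 23.4]. The function $g_C=A_C-\varphi_C$ is convex, nonnegative and zero at the origin. Write $\sum_C A_C(x_C)=a+b\cdot x$. Since the data are centred,

$$
\log f(x)=a+b\cdot x-\sum_C g_C(x_C),\qquad \ell(f)=a-D,\qquad\text{where } D=\sum_{C,i}w_i\,g_C(X^i_C)\ge0 .
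$$

For $z\in P_C$, the three properties of $g_C$ give

$$
g_C(\varepsilon z)\ \le\ \varepsilon\, g_C(z)\ \le\ \varepsilon\max_i g_C(X^i_C)\ \le\ \tfrac12\sum_i w_i\,g_C(X^i_C).
$$

Summing over $C$, we obtain

$$
\log f(x)\ \ge\ a+b\cdot x-\tfrac12D\ =\ \ell(f)+\tfrac12D+b\cdot x\qquad\text{for }x\in\varepsilon S .
$$

Choose a unit vector $u$ with $b\cdot u=|b|$. The ball $B(2ru,r)$ lies in $\varepsilon S$, and $b\cdot x\ge r|b|$ on it. The integral of $f$ over this ball is at most $1$, so

$$
\boxed{\ \ell(f)+\tfrac12D+r|b|\ \le\ -\log v.\ } \tag{3}
$$

Since $\ell(f)\ge c$ and $D\ge0$, this bounds $\ell(f)$, $D$ and $|b|$ independently of $f$. It therefore also bounds $a=\ell(f)+D$.

To get the required representation, start from the concave functions $-g_C$. Add the constant $a$ to one of them, and add each term $b_jx_j$ to one whose clique contains $j$. The resulting functions are concave and sum to $\log f$. Their values at $X^i_C$ have absolute value at most $|a|+|b|\,|X^i|+D/w_i$. ∎

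### Existence

For an array of real *heights* $y=(y_{C,i})$, define the *tent functions*

$$
h_{C,y}(z)=\max\Big\{\sum_i\lambda_i\,y_{C,i}\ :\ \lambda_i\ge0,\ \ \sum_i\lambda_i=1,\ \ \sum_i\lambda_iX^i_C=z\Big\},
$$

with value $-\infty$ for $z\notin P_C$. Over $P_C$, the graph of $h_{C,y}$ is the top of the polytope $\operatorname{conv}\{(X^i_C,y_{C,i}):1\le i\le n\}$. So $h_{C,y}$ is concave and upper semicontinuous, and it is bounded on $P_C$. By Jensen's inequality, it is the least concave function whose value at each $X^i_C$ is at least $y_{C,i}$. Put

$$
p_y(x)=\exp\sum_C h_{C,y}(x_C),\qquad I(y)=\int_{\mathbb R^d}p_y,\qquad L(y)=\sum_{C,i}w_i\,y_{C,i}.
$$

The function $p_y$ is bounded and is positive exactly on $S$, so $0<I(y)<\infty$. Changing each height by at most $\delta$ changes each tent by at most $\delta$ on $P_C$, so $I$ is continuous. Moreover $p_y/I(y)\in\mathcal F_G$. Writing $\ell^*=\sup_{\mathcal F_G}\ell$, we therefore have

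$$
\ell^*\ \ge\ \ell\big(p_y/I(y)\big)\ \ge\ L(y)-\log I(y)\qquad\text{for every }y. \tag{4}
$$

In particular $\ell^*>-\infty$.

Choose $f_k\in\mathcal F_G$ with $\ell(f_k)$ bounded below and tending to $\ell^*$. Represent each $f_k$ as in Lemma 2, and let $y^k$ be its array of values $\varphi_C(X^i_C)$. These arrays are bounded, so a subsequence converges to some $\hat y$.

We have $L(y^k)=\ell(f_k)$. Minimality of the tents gives $p_{y^k}\le f_k$, so $I(y^k)\le1$. In the limit, $L(\hat y)=\ell^*$ and $I(\hat y)\le1$. Now (4) forces $I(\hat y)=1$ and $\ell(p_{\hat y})=\ell^*$. Thus $p_{\hat y}$ is an MLE.

### Uniqueness

Let $f_1$ and $f_2$ be MLEs. By (2), both are at least some $m>0$ on $S$. Hence $J=\int\sqrt{f_1f_2}$ satisfies

$$
0<J=1-\tfrac12\int\big(\sqrt{f_1}-\sqrt{f_2}\,\big)^2\le1 .
$$

The density $\sqrt{f_1f_2}/J$ lies in $\mathcal F_G$ and has log-likelihood $\ell^*-\log J$. So $J=1$, and $f_1=f_2$ almost everywhere.

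Now fix any $x\in\mathbb R^d$. For $0<t<1$ the set $(1-t)x+tS$ has positive volume, so it contains a point $z_t$ where $f_1$ and $f_2$ agree. By log-concavity,

$$
f_2(z_t)=f_1(z_t)\ge f_1(x)^{1-t}m^t .
$$

As $t\to0$ we have $z_t\to x$, so upper semicontinuity gives $f_2(x)\ge f_1(x)$. By symmetry, $f_1=f_2$ everywhere. This proves Theorem 1. ∎

## 3. The form of the estimator, and sharpness

Part (a) below recovers [6, Proposition 2.1 and Theorem 3.2], which were stated under the assumption that the MLE exists.

**Corollary 3.** *Let $G$ be any graph.*

*(a) Suppose $(*)$ holds. The function $\tau=L-I$ on $\mathbb R^{n|\mathcal C|}$ is concave and attains its maximum, and $p_y$ is the MLE for every maximizer $y$. In particular, the MLE is a product of exponentials of tent functions, one for each maximal clique, and it is positive exactly on $S$.*

*(b) If $(*)$ fails, then $\ell$ is unbounded above on $\mathcal F_G$. In particular, there is no MLE when $n\le\omega(G)$.*

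*Proof.* (a) For fixed $z\in P_C$, the value $h_{C,y}(z)$ is a maximum of linear functions of $y$. So $I$ is convex and $\tau$ is concave. By the inequality $s\ge1+\log s$ and by (4),

$$
\tau(y)\ \le\ L(y)-\log I(y)-1\ \le\ \ell\big(p_y/I(y)\big)-1\ \le\ \ell^*-1\ =\ \tau(\hat y).
$$

Thus $\hat y$ maximizes $\tau$. At any maximizer $y$, equality holds throughout, which forces $I(y)=1$ and $\ell(p_y)=\ell^*$.

(b) For some $C$, a nonconstant affine function $\alpha$ on $\mathbb R^C$ vanishes at every $X^i_C$. For $t>0$, the density

$$
f_t(x)=Z_t^{-1}\exp\big(-|x|^2-t\,\alpha(x_C)^2\big)
$$

lies in $\mathcal F_G$. By dominated convergence, the normalizing constant $Z_t$ tends to $0$ as $t\to\infty$. Hence $\ell(f_t)=-\sum_iw_i|X^i|^2-\log Z_t\to\infty$. ∎

## 4. Remarks

**1. Other families of potentials.** The proof uses only that $\mathcal C$ is a family of nonempty sets covering $\{1,\dots,d\}$. Theorem 1 and Corollary 3 hold for every such family, with $\max_{C\in\mathcal C}|C|$ in place of $\omega(G)$. For products of bivariate log-concave potentials, three observations suffice almost surely in every dimension.

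**2. Why the earlier route does not reach the conjecture.** Let $G$ be the 4-cycle with edges $12,23,34,41$, and let $n=3$. The enlargement step in [6, Definition 2.5] exchanges coordinates between two points that agree on a separator, here $\{1,3\}$ or $\{2,4\}$. Almost surely, both of these coordinate projections are injective on the triangle spanned by the data. So the enlargement adds no points, although $S$ is four-dimensional. This also shows that [6, Conjecture 2.11], which asserts that the enlargements exhaust $S$, fails without a further restriction on $n$.

**3. Concavity of each $\varphi_C$ is needed.** In Gaussian graphical models, the required sample size is not determined by the clique number; see [5]. This is consistent with Theorem 1, because $\mathcal F_G$ need not contain the whole Gaussian model when $G$ is not chordal [6, Section 8]. For example, on the 4-cycle the points $0$, $(1,1,0,1)$ and $(0,1,1,-1)$ satisfy $(*)$. The convex quadratic

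$$
q(x)=(x_2-x_1-x_3)^2+(x_4-x_1+x_3)^2
$$

vanishes at all three points and has no $x_1x_3$ or $x_2x_4$ term. So the densities proportional to $\exp(-|x|^2-tq(x))$, $t>0$, are log-concave and factor over the edges. Their likelihood tends to infinity with $t$, as in Corollary 3(b). Thus $(*)$ would not suffice if only the product of the potentials were required to be log-concave.
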